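# The minimum message size of capacity-achieving MDS-coded PIR for any number of messages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider capacity-achieving linear private information retrieval (PIR) of one of $K$ messages stored with an $(N,T)$ MDS code. The minimum message size is known to be $\operatorname{lcm}(N-T,T)$ when $K$ is at least about $T/\gcd(N,T)$. We show that for all $N,T,K$ it equals
$$\min\{\operatorname{lcm}(N-T,T),\ T(N/T)^{K-1}\}$$
up to a factor polynomial in $K$ and independent of $N$ and $T$. At code rates bounded away from $0$ and $1$, this lowers the threshold on $K$ for optimality of the lcm from linear to logarithmic, and the new threshold is asymptotically sharp. We also find the exact minimum for $K=2$, and all parameters for which message size $T$ suffices.

## 1. Introduction

### Model

We use the model of Zhou, Tian, Sun and Liu [1]. Fix $N>T\ge1$ and $K\ge2$. The messages $W_1,\dots,W_K$ are independent and uniform in $\mathbb F^L$, where $\mathbb F$ is a finite field and $L=MT$. Each of $N$ servers stores $M$ linear functions of each message. The contents of any $T$ servers determine all messages.

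To retrieve $W_k$, the user draws a tuple of $N$ queries from a finite set, independently of the messages. Each server returns linear functions of its contents; these functions and their number are determined by its query. The answers must determine $W_k$, and the law of each single query must not depend on $k$. Put
$$\alpha=\frac TN,\qquad \beta=1-\alpha,\qquad r=\frac{N-T}{\gcd(N,T)},\qquad s=\frac{T}{\gcd(N,T)},$$
$$\Lambda=\operatorname{lcm}(N-T,T)=rT=s(N-T),\qquad \lambda=\frac{L}{N-T}=\frac{M\alpha}{\beta}.$$
Thus $\lambda$ is an integer exactly when $\Lambda\mid L$.

A code is *capacity-achieving* if its expected download is $L(1+\alpha+\dots+\alpha^{K-1})$, the optimum found by Banawan and Ulukus [3]. Let $L^*=L^*(N,T,K)$ be the least $L$ for which such a code exists.

### Previous results

Xu and Zhang [4] achieved $L=T(r+s)^{K-1}$, which is optimal when answer lengths are fixed. Tian, Sun and Chen [5] proved $L^*=N-1$ for $T=1$.

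Zhou et al. [1] proved that $L^*\le\Lambda$, with equality for $K>s$. They also showed that $L^*=T$ when $K=2$ and $T\ge N-T$. Independently, Zhu, Yan, Qi and Tang [2] proved $L^*\le\Lambda$, with equality in the larger range
$$K>\lfloor s-s/r\rfloor+1.$$
For smaller $K$ they showed that $\Lambda$ is within a factor $s$ of optimal, and left the problem open. To our knowledge these are the best previous results.

### New results

**Theorem 1.** There is an absolute constant $C$ such that, for all $N>T\ge1$ and $K\ge2$,
$$\min\Big\{\Lambda,\ \frac1e\,T\Big(\frac NT\Big)^{K-1}\Big\}\ \le\ L^*\ \le\ \min\Big\{\Lambda,\ CK^{15}\,T\Big(\frac NT\Big)^{K-1}\Big\}.$$

The lower bound follows from a sharper statement.

**Theorem 2.** Suppose a capacity-achieving linear code has message size $L$. Define $h_0=0$ and $h_{j+1}=\lceil (L+Th_j)/N\rceil$. Then $h_{K-1}\le\lambda$. Consequently, if $\Lambda\nmid L$, then
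$$L>j\,(N-T)\,(N/T)^{K-1-j}\qquad(1\le j\le K-1).\tag{1}$$

**Theorem 3.**

(a) $L^*(N,T,2)=T\lceil (N-T)/T\rceil$.

(b) $L^*=T$ if and only if $(N-T)\mid T$ or $K(N-T)\le N$.

The lower bounds hold for every storage code in the model. The constructions work with every linear $[N,T]$ MDS code, over any field on which one exists.

The case $j=K-1$ of (1) recovers the optimality ranges of [1] and [2]. The case $j=1$ gives
$$L^*=\Lambda\quad\text{whenever}\quad K\ge 2+\log_{N/T}s .$$
For example, at $(N,T)=(1000,499)$ both [1] and [2] require $K\ge500$, whereas $K\ge11$ suffices.

Conversely, Theorem 1 gives $L^*<\Lambda$ whenever $CK^{15}(N/T)^{K-1}<r$. So if $T/N$ stays in a compact subset of $(0,1)$ and $s\to\infty$, the lcm becomes optimal at
$$K=\log_{N/T}s+O(\log\log s).$$

The constant $1/e$ in Theorem 1 is best possible. For $(N,T)=(2K+1,2K-1)$, Theorem 3(b) gives $L^*=T<\Lambda$, while $(N/T)^{K-1}\to e$. The exponent $15$ is not optimized, and we do not determine $L^*$ exactly in general. The construction in Section 5 is an existence proof and does not attempt to minimize upload cost.

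Throughout, $[K]=\{1,\dots,K\}$, $(x)_d=x(x-1)\cdots(x-d+1)$, and $S\cup k$ means $S\cup\{k\}$.

## 2. The lower bound

As in [1, 2, 5], we use the equality case of the capacity converse. The new step is to follow an extremal query through all $K$ stages, rounding up at each stage.

**Proof of Theorem 2.** For a fixed query to server $n$, with answer $Y_n$, let
$$\rho_n(j)=H(Y_n\mid W_{j+1},\dots,W_K),$$
with logarithms to base $|\mathbb F|$. By linearity this is an integer. It is nondecreasing in $j$, vanishes at $j=0$, and is at most the answer length.

Fix a query tuple used with positive probability to retrieve $W_{j+1}$. The contents of any set $\mathcal T$ of $T$ servers are independent, also given any subset of the messages. Hence
$$\begin{aligned}\sum_n\rho_n(j+1)&\ge H(Y_1,\dots,Y_N\mid W_{j+2},\dots,W_K)\\&=L+H(Y_1,\dots,Y_N\mid W_{j+1},\dots,W_K)\ \ge\ L+\sum_{n\in\mathcal T}\rho_n(j).\end{aligned}$$
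Choosing the $T$ largest values gives
$$\sum_n\rho_n(j+1)\ge L+\alpha\sum_n\rho_n(j),\tag{2}$$
with strict inequality unless all the $\rho_n(j)$ are equal.

By privacy, $D_j=\mathbb E\sum_n\rho_n(j)$ does not depend on the requested message. Thus $D_{j+1}\ge L+\alpha D_j$, with $D_0=0$ and $D_K$ at most the expected download. Achieving capacity therefore forces equality in (2), for every $j<K$ and every tuple used for $W_{j+1}$. In each such tuple the $\rho_n(j)$ have a common value $h$, and
$$\sum_n\rho_n(j+1)=L+Th.\tag{3}$$
Monotonicity gives $L+Th\ge Nh$, that is, $h\le\lambda$.

Suppose some query of positive probability has $\rho_n(j)\ge h_j$; this holds for $j=0$. By privacy, that query occurs in a tuple used for $W_{j+1}$. Hence $h_j\le\lambda$, and by (3) some query in that tuple has $\rho_{n'}(j+1)\ge h_{j+1}$. By induction, $h_j\le\lambda$ for all $j\le K-1$.

Now let $\lambda\notin\mathbb Z$ and put $d_j=\lambda-h_j$. Then $d_0,\dots,d_{K-1}$ are positive, and $d_{j+1}\le\alpha d_j$. They therefore decrease by positive integers, so
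$$j<d_{K-1-j}\le\alpha^{K-1-j}\lambda .$$
This is (1). ∎

**Proof of the lower bound in Theorem 1.** Assume $L<\Lambda$, and let $j=\lfloor1/\beta\rfloor$.

If $j\ge K$, then $\alpha^{K-1}\ge(1-1/K)^{K-1}>1/e$, so $L\ge T$ suffices. Otherwise (1) gives
$$M\alpha^{K-1}>j\beta(1-\beta)^{j-1}\ge\Big(\frac j{j+1}\Big)^j>\frac1e,$$
because $x(1-x)^{j-1}$ increases on $[1/(j+1),1/j]$. ∎

## 3. From tables to codes

A *table* is a multiset of nonempty subsets of $[K]$, called *blocks*, in which each $k$ lies in at most $M$ blocks. Write $c_S$ for the multiplicity of $S$. To *delete* $k$ is to remove it from every block and discard empty blocks.

A *$k$-retrieval* is an $N$-tuple of tables $c^1,\dots,c^N$ such that:

1. deleting $k$ from each of them gives the same table $c'$;
2. $\sum_n c^n_{S\cup k}=(N-T)c'_S$ for every nonempty $S\not\ni k$;
3. the total number of blocks containing $k$ is $L$.

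A probability law on tables is *admissible* if, for every $k$, it is the law of a uniformly chosen member of some random $k$-retrieval.

We will use the following *arc fact*. If arcs of integer lengths $x_1,x_2,\ldots\in[0,q]$ are laid end to end around $\mathbb Z_q$, then each point is covered $\lfloor\sum x_i/q\rfloor$ or $\lceil\sum x_i/q\rceil$ times.

**Lemma 4.** An admissible law yields a capacity-achieving linear code of message size $L$.

*Proof.* Split each message into $M$ rows of $T$ symbols, and encode all rows with the same linear MDS code. As in [1, 3], a block $S$ will request a sum of stored symbols, one from each message in $S$.

To retrieve $W_k$, sample a $k$-retrieval and assign its tables to the servers in uniformly random order. For each $j\ne k$, attach distinct rows of $W_j$ to the blocks of $c'$ that contain $j$.

Each $c^n$ arises from $c'$ by adjoining $k$ to some blocks and adding singletons $\{k\}$. By the arc fact, applied for each $S$, we can arrange that every block of $c'$ receives $k$ at exactly $N-T$ servers. By the arc fact again, attach rows of $W_k$ to the blocks containing $k$, distinct at each server, so that every row is used at exactly $T$ servers.

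Finally, apply an independent uniform permutation to the rows of each message. Send each server its list of sums in lexicographic order.

*Privacy.* The law of a server's table does not depend on $k$. Given the table, its row labelling is uniform.

*Correctness.* Each block of $c'$ defines an MDS codeword. This codeword is received without $W_k$ from $T$ servers, so it can be subtracted at the others. The user thus obtains $T$ coordinates of every encoded row of $W_k$.

*Download.* Let $D_j$ be $N$ times the expected number of blocks meeting $[j]$. In a $j$-retrieval, if $h$ blocks of $c'$ meet $[j-1]$, then the total number of blocks meeting $[j]$ is $Nh+L-(N-T)h=L+Th$. Hence $D_j=L+\alpha D_{j-1}$, and the download $D_K$ is optimal. ∎

**Proposition 5.** If $T\mid L$ and $(K-1)(N-T)\le L\le N$, there is an admissible law.

*Proof.* We use a variant of the Chinese restaurant process [6]. Insert the elements of $[K]$ one at a time. When $b$ blocks are present, the next element

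- is omitted with probability $1-\beta\lambda$;
- joins each existing block with probability $\beta$;
- starts a new block with probability $\beta(\lambda-b)$.

These mutually exclusive options have total probability one. Multiplied by $N$, their probabilities are the nonnegative integers $N-L$, $N-T$ and $L-(N-T)b$.

A table with $b$ disjoint blocks and $x$ elements has probability $(\lambda)_b\beta^x(1-\beta\lambda)^{K-x}$, whatever the insertion order. So we may insert the requested index $k$ last. Listing its options with the above integer multiplicities gives a $k$-retrieval. ∎

**Proof of Theorem 3.** By (1), either $\Lambda\mid L$ or $L>(K-1)(N-T)$.

For $K=2$, both cases give $L\ge N-T$. The least multiple of $T$ with this property is less than $N$, so Proposition 5 proves (a).

For $L=T$, the same dichotomy gives necessity in (b). For sufficiency, use $L^*\le\Lambda=T$ if $(N-T)\mid T$, and Proposition 5 if $K(N-T)\le N$. ∎

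In particular, the upper bound of Theorem 1 holds when $\beta\le1/K$.

## 4. Low rates

**Proposition 6.** If $\alpha\le1/(4K)$, then $L^*\le7K\,T(N/T)^{K-1}$.

*Proof.* Let $m_0=\lceil6K\alpha^{2-K}\rceil$. Take the least $M$ with $\lambda\ge m_0+3K\alpha$, and put $\varepsilon=\lambda-m_0$. Since $\alpha/\beta\le K\alpha$,
$$3K\alpha\le\varepsilon\le4K\alpha,\qquad 6K\le\lambda\alpha^{K-2}\le7K.\tag{4}$$
In particular $M\le7K\alpha^{1-K}$. It remains to construct an admissible law.

*The law.* Set $d(\emptyset)=\xi_\emptyset=\lambda$. Process the nonempty sets $U\subseteq[K]$ in any order compatible with inclusion, and put
$$y(U)=\sum_{R\subsetneq U}\alpha^{|U\setminus R|}\xi_R.$$
Using fresh randomness, round $y(U)$ up or down to a point $d(U)\in\lambda+\mathbb Z$ with conditional mean $y(U)$. Put $\xi_U=d(U)-y(U)$, so $|\xi_U|<1$. The resulting law does not depend on the processing order.

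Define $c_S$, including an auxiliary real number $c_\emptyset$, by
$$d(U)=\sum_{S\cap U=\emptyset}c_S.$$
Möbius inversion gives
$$c_S=\sum_{V\subseteq S}(-1)^{|V|}d\big(([K]\setminus S)\cup V\big)=\sum_{R\subseteq[K]}(-1)^{|R\cap S|}\beta^{|S\setminus R|}\alpha^{K-|S\cup R|}\xi_R.\tag{5}$$

*The numbers $c_S$, $S\neq\emptyset$, form a table.* They are integers by the first expression in (5).

Let $|S|\ge2$. Since $\alpha\le1/8$, the term $R=\emptyset$ in (5) is at least $6K\beta^2(\beta/\alpha)^{|S|-2}\ge2\cdot2^{|S|}$. The other terms have total absolute value at most $(1+\beta)^{|S|}(1+\alpha)^{K}\le\frac32\cdot2^{|S|}$. So $c_S\ge0$.

For singletons, note that $|y(U)-\lambda\alpha^{|U|}|\le(1+\alpha)^K-1\le2K\alpha$. With (4), this gives
$$y([K])\le\varepsilon\le y([K]\setminus k).$$
Rounding preserves these inequalities, because $\varepsilon\in\lambda+\mathbb Z$. Hence $c_{\{k\}}=d([K]\setminus k)-d([K])\ge0$.

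Finally, $k$ lies in $\lambda-d(\{k\})\le\lceil\beta\lambda\rceil=\lceil\alpha M\rceil\le M$ blocks.

*Admissibility.* We use systematic sampling [7]. If $x_1,\dots,x_N$ have integer sum and $u$ is uniform on $[0,1)$, then the integers
$$\lfloor u+x_1+\dots+x_n\rfloor-\lfloor u+x_1+\dots+x_{n-1}\rfloor$$
are unbiased up-or-down roundings of the $x_n$ with the same sum.

Fix $k$. Run $N$ copies of the process that share all values $d(U)$ with $k\notin U$. Then process the sets $U\cup k$ by increasing size, maintaining $\sum_n\xi^n_R=0$ for every processed $R\ni k$. This invariant gives
$$\sum_n y^n(U\cup k)=N\alpha\,d(U)=T\,d(U).$$
So $\sum_n(y^n(U\cup k)-\lambda)=T(d(U)-\lambda)-L$ is an integer. Systematic sampling now preserves the invariant and gives each copy the correct law.

We obtain $\sum_nd^n(U\cup k)=T\,d(U)$ for all $U\not\ni k$. By Möbius inversion on $[K]\setminus k$, the numbers $c'_S=c^n_S+c^n_{S\cup k}$ do not depend on $n$, and $\sum_nc^n_S=Tc'_S$. Thus $\sum_nc^n_{S\cup k}=(N-T)c'_S$ for all $S\not\ni k$, including $S=\emptyset$. Summing over $S$ gives $(N-T)\lambda=L$ blocks containing $k$. The copies therefore form a $k$-retrieval. ∎

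## 5. Intermediate rates

Assume from now on that $\alpha>1/(4K)$ and $\beta>1/K$. Put $\gamma=1/(4K)$ and $B=\alpha^{-K}$. Let $A$ be a sufficiently large absolute constant. Until Section 5.4, implied constants are absolute and independent of $A$.

Let $m$ be the least power of two with $m\ge AK^9B$, and put
$$M=\lfloor m\beta/\alpha\rfloor,\qquad t=m-\lambda\in[0,K].$$
Note that $\log m=O(K^2+\log A)$.

A *configuration* is a tuple $(X_1,\dots,X_K)$ of subsets of $[m]$. Its blocks are the nonempty sets among $S_i=\{k:i\in X_k\}$, $i\in[m]$. Let $\mu_0$ be the law of a subset of $[m]$ containing each point independently with probability $\beta$.

Given the other sets, we want $X_k$ to contain each of their points with probability $\beta$, but to have expected size $\beta\lambda$ instead of $\beta m$. Section 5.1 achieves this with a low-degree signed density. Section 5.2 shows how to turn exact expectations into exact $N$-tuples. Section 5.3 removes the configurations where the density misbehaves, without changing its low-degree identities.

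### 5.1 A signed density

**Lemma 7.** There is a real function $f$ on configurations with the following properties under $\mu_0^{\otimes K}$.

(i) $\mathbb Ef=1$. For each $k$, $f$ has degree at most $2K$ in the indicators $1_{i\in X_k}$.

(ii) For each $k$ and all fixed sets $X_j$, $j\ne k$,
$$\mathbb E_{X_k}\big[f\cdot(1_{i\in X_k}-\beta)\big]=0\quad\Big(i\in\bigcup_{j\ne k}X_j\Big),\qquad \mathbb E_{X_k}\big[f\cdot(|X_k|-\beta\lambda)\big]=0.$$

(iii) $\Pr(|f-1|>1/2)\le\exp(-\Omega(AK^4))$.

*Proof.* **Step 1: commuting projections.** We work with functions of $z=(z_S)_{S\subseteq[K]}$ that are analytic near the all-ones vector $\mathbf 1$. Define
$$\phi_U(S)=\alpha^{-|U|}1_{S\cap U=\emptyset},\qquad P_U(z)=\mathbb E[\phi_U(S_1)z_{S_1}]=\mathbb E\,z_{S_1\setminus U},\qquad P=P_\emptyset .$$
The $P_U$ form a basis of the linear forms in $z$. Also $P_U(\mathbf1)=1$ and $P_{[K]}=z_\emptyset$.

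Let the linear map $\Theta_k(\tau)$ act on each pair $(z_S,z_{S\cup k})$, $S\not\ni k$, by
$$(a,b)\mapsto\big(a-\tau\beta(b-a),\ a+\tau\alpha(b-a)\big).$$
Put $\mathcal L_kG(z)=\partial_\tau G(\Theta_k(\tau)z)|_{\tau=0}$. Writing $\partial_S=\partial/\partial z_S$, we have
$$\mathcal L_kG(z)=\sum_{S\not\ni k}(z_{S\cup k}-z_S)\,\big((\alpha\partial_{S\cup k}-\beta\partial_S)G\big)(\Theta_k(0)z).\tag{6}$$
These operators have four properties.

- They commute, since the $\Theta_k$ act on different factors of $(\mathbb R^2)^{\otimes K}$.
- $\mathcal L_k^2=\mathcal L_k$. Indeed, $\Theta_k(\tau)$ multiplies each difference in (6) by $\tau$, and $\Theta_k(0)^2=\Theta_k(0)$.
- They annihilate functions of $P$, since $(\alpha\partial_{S\cup k}-\beta\partial_S)P=0$.
- They do not lower the order of vanishing at $\mathbf1$, since $\Theta_k(\tau)$ is linear and fixes $\mathbf 1$.

Let
$$q(u)=u^K\sum_{j=0}^K\binom{t-K}{j}(u-1)^j=\sum_{j=K}^{2K}q_ju^j .$$
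This polynomial agrees with $u^t$ through order $K$ at $u=1$. Since $|\binom{t-K}j|\le2^{K+j-1}$, we have $\sum_j|q_j|\le8^K$. Define
$$G_0=\sum_jq_j\,z_\emptyset^{\,j-t}P^{2K-j},\qquad G=\prod_{k=1}^K(\mathrm{Id}-\mathcal L_k)\,G_0,\qquad Q=z_\emptyset^{\,t}\,G.$$
Then $G_0$, and hence $G$, agrees with $P^{2K-t}$ through order $K$ at $\mathbf1$. Moreover $\mathcal L_kG=0$ for every $k$. As $\Theta_k(0)z$ does not involve the variables $z_{S\cup k}$, (6) gives, for all $S\not\ni k$,
$$(\alpha\partial_{S\cup k}-\beta\partial_S)G=0\quad\text{on }Z_k=\{z:\ z_{R\cup k}=z_R\text{ for all }R\not\ni k\}.\tag{7}$$

**Step 2: the coefficients of $Q$.** Put $\Delta_R=\sum_{R'\subseteq R}(-1)^{|R'|}P_{[K]\setminus R'}$. The substitution $\prod_{k\in V}\Theta_k(\tau_k)$ sends $P$ to $P_V$, and sends $z_\emptyset$ to $\sum_{R\subseteq V}\Delta_R\prod_{k\in R}\tau_k$. The chain rule gives
$$Q=\sum_{V\subseteq[K]}(-1)^{|V|}\sum_{j=K}^{2K}q_jP_V^{2K-j}\sum_{\pi}(j-t)_{|\pi|}\;z_\emptyset^{\,j-|\pi|}\prod_{R\in\pi}\Delta_R,$$
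where $\pi$ runs over the set partitions of $V$.

Since $|\pi|\le K\le j$, the function $Q$ is a homogeneous polynomial of degree $2K$ in the $P_U$. The absolute values of its coefficients sum to at most
$$2^K\cdot8^K\cdot K^K\cdot(2K)^K\cdot2^K=(64K^2)^K.$$
The five factors account for $V$, the $q_j$, $\pi$, the falling factorial, and the $\Delta_R$.

Put $y_U=P_U/P-1$ for $U\ne\emptyset$. Write $Q/P^{2K}=\sum_{d=0}^{2K}Q_d(y)$, with $Q_d$ homogeneous of degree $d$. Let $\|\cdot\|$ denote the sum of absolute coefficients. Expanding $P_U/P=1+y_U$ costs a factor at most $4^K$, so $\|Q_d\|\le(256K^2)^K$. For $d\le K$, Step 1 gives $Q_d=\binom tdy_{[K]}^d$, so $\|Q_d\|\le K^d$. Therefore
$$Q_0=1,\qquad\|Q_d\|\le(256K^2)^d\quad(d\ge1).\tag{8}$$

**Step 3: the function $f$, and properties (i) and (ii).** Obtain $f$ from $\sum_dQ_d(y)$ by replacing each monomial $y_{U_1}\cdots y_{U_d}$ with
$$\Psi_{U_1,\dots,U_d}=\frac1{(m)_d}\sum_{i_1,\dots,i_d\text{ distinct}}\ \prod_{a=1}^d\big(\phi_{U_a}(S_{i_a})-1\big).$$
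The $S_i$ are independent and $\mathbb E\phi_U(S_i)=1$, so (i) holds. Also $f$ is invariant under permutations of $[m]$, and
$$\mathbb E\Big[f\prod_{i=1}^m z_{S_i}\Big]=P^m\sum_dQ_d(y)=QP^{m-2K}.$$

Let $c_S=|\{i:S_i=S\}|-t\,1_{S=\emptyset}$. Then $\mathbb E[f\prod_Sz_S^{c_S}]=GP^{m-2K}$, and this product also satisfies (7). Hence, for each $S\not\ni k$,
$$\mathbb E\Big[f\cdot(\alpha c_{S\cup k}-\beta c_S)\prod_{R\not\ni k}z_R^{\,c_R+c_{R\cup k}}\Big]=0.$$
Distinct monomials are linearly independent. The exponents determine $(X_j)_{j\ne k}$ up to a permutation of $[m]$. By symmetry, therefore, for all fixed $(X_j)_{j\neq k}$,
$$\mathbb E_{X_k}\big[f\cdot(\alpha c_{S\cup k}-\beta c_S)\big]=0.$$
Now
$$\alpha c_{S\cup k}-\beta c_S=\sum_{i:\,S_i\setminus k=S}(1_{i\in X_k}-\beta)+\beta t\,1_{S=\emptyset}.$$
For $S\ne\emptyset$, the summands contribute equally by symmetry, which proves the first identity in (ii). Summing over all $S$ proves the second.

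**Step 4: concentration.** Each variable $\phi_U(S_i)-1$ has mean zero, absolute value at most $B$, and second moment at most $B$. By Cauchy–Schwarz, a product of $b\ge2$ such variables with the same $i$ has mean at most $B^{b-1}$ in absolute value.

Let $\Psi=\Psi_{U_1,\dots,U_d}$, let $p$ be even, and suppose $n=pd$ satisfies $nB\le m$. Expand $\mathbb E\Psi^p$ over index sequences in $[m]^n$. A sequence contributes zero unless every index in it is repeated. There are at most $\binom njm^jn^{n-j}$ sequences with $j$ distinct indices, and each contributes at most $B^{n-j}$. Since $(m)_d\ge(m/2)^d$,
$$\mathbb E\Psi^p\le2^n\sum_{j\le n/2}\binom nj\Big(\frac{nB}m\Big)^{n-j}\le\Big(4\sqrt{nB/m}\Big)^n.$$
Thus $\|\Psi\|_{L^p}\le(4\sqrt{2KpB/m})^d$.

Take the largest even $p$ with $256K^2\cdot4\sqrt{2KpB/m}\le1/5$. Then $p=\Omega(m/(K^5B))=\Omega(AK^4)$. By (8), $\|f-1\|_{L^p}\le\sum_{d\ge1}5^{-d}=1/4$. Markov's inequality bounds the probability in (iii) by $2^{-p}$. ∎

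Call a configuration *bad* if $|f-1|>1/2$ or some $|X_k|>M$. We have $M-\beta m\ge\beta^2m-1\ge m/(2K^2)$. So Hoeffding's inequality and (iii) give
$$\mu_0^{\otimes K}(\text{bad})\le\exp(-\Omega(AK^4)).\tag{9}$$

### 5.2 Exact decomposition into tuples

In the spirit of the absorbing method [8], we reserve a small family of sets that can correct rounding errors. We need one published result. It is Banaszczyk's bound for the Komlós problem [9], combined with the bound on linear discrepancy by hereditary discrepancy [10].

> **Rounding theorem.** Given finitely many vectors $v_i\in\mathbb R^d$ with $\|v_i\|_2\le1$ and reals $y_i$, there are $y_i'\in\{\lfloor y_i\rfloor,\lceil y_i\rceil\}$ such that $\|\sum_i(y_i-y_i')v_i\|_\infty=O(\sqrt{\log 2d})$.

A *weighting* is a real function $u$ on the subsets of $[m]$. Inequalities between weightings are pointwise. Put
$$\Sigma(u)=\sum_Xu(X)\,(1,\mathbf1_X)\in\mathbb R^{1+m}.$$
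An *absorber* is a nonnegative integer weighting $a$, that is, a multiset of sets, with two properties.

- **(A1)** Every point of $[m]$ lies in the same number of members of $a$.
- **(A2)** Let $y\ge0$ be a weighting, and let $(v_0,v)\in\mathbb Z^{1+m}$ be within $\ell_\infty$-distance $1$ of $\Sigma(y)$. Then $(v_0,v)=\Sigma(y'+b)$ for some integer weightings $y'\ge0$ and $b$ with $\operatorname{supp}y'\subseteq\operatorname{supp}y$ and $|b|\le a$.

**Lemma 8.** There is an integer $J=O(K^3m\log m)$ with the following property. For every integer $w\in[\gamma m/2,\,m-\gamma m/2]$, some absorber has at most $J$ members, all of size $w$ or $w+1$.

*Proof.* Write $m=2^\ell$, and let $\mathcal H_0$ be the standard basis of $\mathbb R^m$. To form $\mathcal H_j$, pair the corresponding vectors $h',h''\in\mathcal H_{j-1}$ on the two halves of each dyadic interval of length $2^j$, and replace them by $h'\pm h''$. Each $\mathcal H_j$ is an orthogonal basis of $\{0,\pm1\}$-vectors, and $\sum_{h\in\mathcal H_j}|\langle h,\mathbf1\rangle|=m$.

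The last basis $\mathcal H_\ell$ is the Walsh basis. The coefficient vector $\hat v$ of $v$ in this basis satisfies $\|\hat v\|_2=\|v\|_2/\sqrt m\le\|v\|_\infty$.

*Reducing (A2) to a small residual.* Given $y$ and $(v_0,v)$, apply the rounding theorem to the vectors $(1,\widehat{\mathbf1_X})/\sqrt2$ with weights $y(X)$. This gives $y'$. Fix a $w$-set $Z_0$, and put
$$b_0=v_0-\sum_Xy'(X),\qquad \delta=v-\sum_Xy'(X)\mathbf1_X-b_0\mathbf1_{Z_0}.$$
Both are integral. Also $|b_0|\le R$ and $\|\hat\delta\|_\infty\le R$, for a fixed integer $R=O(\sqrt{\log m})$.

The vector $\delta$ is an integer combination of the vectors in $\mathcal H_0,\dots,\mathcal H_\ell$, with coefficients bounded by $R$ at level $\ell$ and by $1$ at the other levels. To see this, round its level-$\ell$ coefficients to nearest integers. The remainder has coefficients bounded by $1/2$ in $\mathcal H_\ell$, hence by $1$ in $\mathcal H_{\ell-1}$. Repeat. At level $0$ the coefficients are already integers.

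*Building the absorber.* Call $\mathbf1_Z-\mathbf1_{Z'}$ a *move* if $|Z|,|Z'|\in\{w,w+1\}$. Every signed unit vector is a move. So is every $\{0,\pm1\}$-vector with sum zero and at most $\min(w,m-w)$ positive entries. Thus each $h\in\{0,\pm1\}^m$ is a sum of $|\langle h,\mathbf1\rangle|+O(K)$ moves.

Fix such a decomposition of every basis vector. This uses $O(Km)$ moves per level. Collect both sets of each move, taken $R$ times at level $\ell$ and once at other levels, and add $R$ copies of $Z_0$. This multiset satisfies (A2). Its size $J_0$ satisfies $m\le J_0=O(Km\log m)$.

*Equalizing degrees.* Let $g=\lceil J_0m/(m-w)\rceil$ and $x_i=g-\deg(i)\ge0$. Then $\sigma=\sum_ix_i\ge m(g-J_0)\ge wg$. So $J'=\lfloor\sigma/w\rfloor$ satisfies $J'\ge g\ge w$, and hence $w\le\sigma/J'\le w+1$.

Lay arcs of lengths $x_1,\dots,x_m$ around $\mathbb Z_{J'}$. For each point of $\mathbb Z_{J'}$, add the set of all $i$ whose arc covers it. By the arc fact these sets have size $w$ or $w+1$, and all degrees become $g$. Finally $J'\le mg/w=O(K^2J_0)$. ∎

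**Lemma 9.** Fix $I\subseteq[m]$, and put
$$\Phi(u)=\sum_Xu(X)\big(1,\ |X|,\ (1_{i\in X})_{i\in I}\big).$$
Suppose $\Phi(u)$ is integral and $u\ge6\bar a$, where $\bar a$ is a convex combination of absorbers. Then $u$ is a convex combination of nonnegative integer weightings $u'$ with $\Phi(u')=\Phi(u)$.

*Proof.* We first prove the conclusion under the hypothesis that $u\ge2a$ for a single absorber $a$. Let $\mathcal S=\operatorname{supp}u$. There are finitely many candidates $u'$ supported on $\mathcal S$. By the separation theorem, it suffices to find, for each $g:\mathcal S\to\mathbb R$, a candidate with $\langle g,u'\rangle\le\langle g,u\rangle$.

Let $y$ minimize $\langle g,y\rangle$ among nonnegative weightings on $\mathcal S$ with $\Phi(y)=\Phi(u-a)$. By linear programming duality, we may subtract a linear combination of the coordinates of $\Phi$ from the objective so that $g\ge0$ on $\mathcal S$ and $g=0$ on $\operatorname{supp}y$. This does not affect the desired inequality.

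Since $\Phi(y)$ is integral, we can round $\Sigma(y)$ to an integer vector $(v_0,v)$, changing only the coordinates in $[m]\setminus I$ and preserving their sum. Apply (A2), and put $u'=y'+a+b$. Then $u'\ge0$, $\Phi(u')=\Phi(u)$, and
$$\langle g,u'\rangle\le2\langle g,a\rangle\le\langle g,u\rangle .$$

In general, write $\bar a=\sum_i\theta_ia_i$. By (A1), $\Phi(a_i)$ is a linear function of two numbers: the size of $a_i$ and its common degree. Consider the polytope of probability vectors $\theta'$ giving the same averages of these two numbers as $\theta$. Each vertex has at most three nonzero entries, so it has an entry at least $1/3$.

For each vertex $\theta'$, the weighting $u-6\bar a+6\sum_i\theta_i'a_i$ has the same $\Phi$ as $u$ and dominates some $2a_i$. Since $u$ is a convex combination of these weightings, the first case finishes the proof. ∎

### 5.3 Avoiding bad configurations

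**Lemma 10.** There are probability laws $\mu_1,\dots,\mu_K$ on the subsets of $[m]$ such that:

(a) $\mu_k$ and $\mu_0$ give the same expectation to every polynomial of degree at most $2K+1$ in the indicators $1_{i\in X}$;

(b) $\mu_k\ge\bar a_k/(12J)$ for some convex combination $\bar a_k$ of absorbers;

(c) no configuration in $\prod_k\operatorname{supp}\mu_k$ is bad.

*Proof.* **A sparse unbiased sample.** Let $p_w$ be the $\mathrm{Bin}(m,\beta)$ probabilities. The window $|w-\beta m|\le\gamma m/4$ has probability at least $1/2$ by Chebyshev's inequality. Within it,
$$\frac{p_{w+1}}{p_w}=\frac{(m-w)\beta}{(w+1)\alpha}\ge\frac12.$$
Draw $w$ from the binomial law conditioned on this window. Take its absorber from Lemma 8 and permute $[m]$ uniformly. The resulting random absorber $a$ satisfies
$$\mathbb E\,a(X)\le J\,\frac{2p_{|X|}+4p_{|X|}}{\binom m{|X|}}=6J\mu_0(X).$$

So $\mu_0-\mathbb Ea/(6J)$ is a nonnegative weighting, of total mass $\kappa\in[5/6,1]$. Draw a set $Y$ from its normalization. Let $\omega$ be $a/(6J)$ plus a mass $\kappa$ at $Y$. Then $\mathbb E\omega=\mu_0$, the total mass of $\omega$ is at most $2$, and its nonzero values are at least $1/(6J)$.

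Put $n_1=(m+1)^{2K+1}$ and $n_0=n_1^{12}$. Let $\bar\omega$ be the average of $n_0$ independent copies of $\omega$. Then $\bar\omega\ge\bar a/(6J)$ for an average $\bar a$ of absorbers. By Markov's inequality,
$$\Pr(X\in\operatorname{supp}\bar\omega)\le6Jn_0\,\mu_0(X).\tag{10}$$

**Making the moments exact.** Consider the functions
$$\chi_I(X)=\prod_{i\in I}\frac{1_{i\in X}-\beta}{\sqrt{\alpha\beta}},\qquad|I|\le2K+1.$$
Under $\mu_0$ they form an orthonormal basis of the polynomials in (a). There are at most $n_1$ of them, and each is bounded by $n_1$.

Their Gram matrix $\Gamma$ under $\bar\omega$ has mean $\mathrm{Id}$. In Frobenius norm, $\mathbb E\|\Gamma-\mathrm{Id}\|_F^2\le4n_1^6/n_0$. So with probability at least $1-4n_1^{-2}$ we have $\|\Gamma-\mathrm{Id}\|_F\le n_1^{-2}$.

In that event, put $\eta=\Gamma^{-1}e_\emptyset$ and $h=\sum_I\eta_I\chi_I$. Then $\|\eta-e_\emptyset\|_2\le2n_1^{-2}$, so $|h-1|\le2n_1^{-1/2}\le1/2$ everywhere. Moreover,
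$$\sum_Xh(X)\bar\omega(X)\chi_I(X)=1_{I=\emptyset}.$$
Thus $h\bar\omega$ is a probability law satisfying (a) and (b), with the same support as $\bar\omega$.

**Avoiding bad configurations.** Make this construction independently for each $k$. By (9) and (10), the expected number of bad configurations in the product of the $K$ supports is at most
$$(6Jn_0)^K\exp(-\Omega(AK^4))=\exp\big(O(K^4+K^2\log A)-\Omega(AK^4)\big).$$
This is less than $1/2$ for large $A$. Since also $4Kn_1^{-2}<1/2$, all requirements hold together with positive probability. ∎

### 5.4 Proof of the upper bound in Theorem 1

The bound $L^*\le\Lambda$ is from [1, 2]. Theorem 3(b) covers $\beta\le1/K$, and Proposition 6 covers $\alpha\le1/(4K)$. In the remaining range, fix $A$ large enough for the lemmas above.

Suppose first that $N\ge216J$. Define
$$\mu(X_1,\dots,X_K)=f(X_1,\dots,X_K)\prod_k\mu_k(X_k).$$
By Lemma 7(i) and Lemma 10(a), applied one coordinate at a time, $\mu$ has total mass one. By Lemma 10(c), we have $1/2\le f\le3/2$ and $|X_k|\le M$ on the product of the supports. So $\mu$ is a probability law, and it induces a law on tables.

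Fix $k$ and condition on $(X_j)_{j\ne k}$. Let $\nu$ be the conditional law of $X_k$, and let $I=\bigcup_{j\ne k}X_j$. The identities in Lemma 7(ii) have degree at most $2K+1$ in $X_k$, so they remain true under $\mu_k$. Hence
$$\Phi(N\nu)=(N,\ L,\ N-T,\dots,N-T).$$
Moreover $\nu\ge\mu_k/3\ge\bar a_k/(36J)$, so $N\nu\ge6\bar a_k$.

By Lemma 9, $\nu$ is the law of a uniformly chosen member of a random $N$-tuple of sets with two properties: the sizes sum to $L$, and every point of $I$ lies in exactly $N-T$ of the sets. Combined with the fixed sets $X_j$, $j\ne k$, each such tuple gives a $k$-retrieval. The law on tables is therefore admissible, and Lemma 4 gives
$$L^*/T\le M\le4Km.$$

If instead $N<216J$, then $L^*/T\le r\le N<216J$.

In both cases, using $m=O(K^9\alpha^{-K})$, $\log m=O(K^2)$ and $\alpha^{-1}\le4K$,
$$L^*/T=O(K^3m\log m)=O\big(K^{15}(N/T)^{K-1}\big).$$
This completes the proof of Theorem 1. ∎
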